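\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
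\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ok}{\overline{k}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Frac}{Frac}

\title[Multiple zeta values over an elliptic curve]{On the dimension problem for multiple zeta values over an elliptic curve of class number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we consider Thakur's multiple zeta values for the ring $\FF_2[\theta,\eta]/(\eta^2+\eta+\theta^3+\theta+1)$, which has genus one and class number one. We solve the analogue of Zagier's dimension problem for this ring: the dimensions in the successive weights have generating series $(1-T)/(1-2T+T^3-2T^4+T^5)$. We also construct a basis in every weight and characterize the linear relations.
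\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical conjectures}
In this paper, we ask how many multiple zeta values (MZV's for short) of a given weight are linearly independent when the base is a function field of positive genus. The model is Zagier's conjecture~\cite{Za94} on the real numbers
\[
\zeta(s_1,\ldots,s_n)=\sum_{m_1>\cdots>m_n\geq1}m_1^{-s_1}\cdots m_n^{-s_n}\qquad(s_1\geq2).
\]
It predicts that those of weight $s_1+\cdots+s_n=w$ span a $\QQ$-vector space whose dimension is the coefficient of $T^w$ in $1/(1-T^2-T^3)$.

Thakur~\cite{T04} attached MZV's to the ring $A$ of functions on a curve over $\FF_q$ that are regular outside a rational point, and he showed in~\cite{T10} that they span an algebra. For $A=\FF_q[\theta]$, the dimensions were predicted by Todd~\cite{To18}. Ngo Dac~\cite{ND21} proved the upper bound. Equality was proved by Chang, Chen and Mishiba~\cite{CCM23} and by Im, Kim, Le, Ngo Dac and Pham~\cite{IKLNP24}. For $q=2$, the answer is the Fibonacci sequence. Further results in genus zero have been obtained recently in~\cite{IKN26, HHLL26, Hu26, L26}.

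Much less has been published in positive genus. Lara Rodr\'iguez and Thakur~\cite{LRT21} studied the four rings of positive genus and class number one, and found the first linear relations with non-constant coefficients. Their basic example is
\begin{equation}\label{E:A}
A=\FF_2[\theta,\eta]/(\eta^2+\eta+\theta^3+\theta+1),
\end{equation}
for which
\begin{equation}\label{E:wt3}
\zeta_A(3)=(\theta^2+\theta+1)\,\zeta_A(1,2).
\end{equation}
Chung, Ngo Dac and Pellarin~\cite{CNP23} established a family of relations of this kind for general $A$. For elliptic curves, Green and Ngo Dac~\cite{GND} determined the algebraic relations in depth one. We know of no dimension formula in the literature for any ring of positive genus. Our purpose is to prove one for the ring~\eqref{E:A}.

\subsection{The main results}
From now on, $A$ is the ring~\eqref{E:A}, with $\deg\theta=2$ and $\deg\eta=3$. Let $k$ be its fraction field and $k_\infty$ the completion of $k$ at infinity. Let $\CC_\infty$ be a completed algebraic closure of $k_\infty$, and $\ok\subset\CC_\infty$ the algebraic closure of $k$. Every non-zero element of $A$ is monic. For $d\geq0$ and a tuple of positive integers $\fs=(s_1,\ldots,s_n)$, we put
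\[
S_d(s):=\sum_{a\in A,\ \deg a=d}a^{-s},\qquad
S_{<d}(\fs):=\sum_{d>d_1>\cdots>d_n\geq0}S_{d_1}(s_1)\cdots S_{d_n}(s_n),
\]
and $\zeta_A(\fs):=\lim_{d\to\infty}S_{<d}(\fs)\in k_\infty$. The weight of $\fs$ is $s_1+\cdots+s_n$. For the empty tuple, these sums are equal to $1$. Let $\cZ_w$ be the $k$-span of the values $\zeta_A(\fs)$ of weight $w$.

\begin{theorem}\label{T:Main}
We have
\[
\sum_{w\geq0}(\dim_k\cZ_w)\,T^w=\frac{1-T}{1-2T+T^3-2T^4+T^5}.
\]
Moreover, the natural map $\ok\otimes_k\bigoplus_{w\geq0}\cZ_w\to\CC_\infty$ is injective.
\end{theorem}

The first dimensions compare with those of genus zero as follows.
\[
\begin{array}{c|cccccccccc}
w&1&2&3&4&5&6&7&8&9&10\\ \hline
\FF_2[\theta]&1&1&2&3&5&8&13&21&34&55\\
A&1&2&3&7&13&26&49&96&185&360
\end{array}
\]

To describe the relations, we let $\cS_w$ be the $k$-span of the sequences $(S_{<d}(\fs))_{d\geq0}$ of weight $w$, with $\cS_w:=0$ for $w<0$. Sequences are multiplied termwise. We define
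\begin{align*}
R_3(d)&:=S_{<d}(3)+(\theta^2+\theta+1)S_{<d}(1,2),\\
R_5(d)&:=S_{<d}(3,2)+S_{<d}(1,4)+(\theta^4+\theta)\bigl(S_{<d}(1,1,3)+S_{<d}(1,2,2)\bigr),\\
R_7(d)&:=S_{d-1}(4)\,S_{<d}(1,2),
\end{align*}
where $R_7(0):=0$.

\begin{theorem}\label{T:Relations}
The sequence $R_7$ belongs to $\cS_7$. For every $w\geq0$, a sequence in $\cS_w$ tends to $0$ if and only if it lies in
\[
R_3\,\cS_{w-3}+R_5\,\cS_{w-5}+R_7\,\cS_{w-7}.
\]
In particular,
\begin{equation}\label{E:wt5}
\zeta_A(3,2)+\zeta_A(1,4)=(\theta^4+\theta)\bigl(\zeta_A(1,1,3)+\zeta_A(1,2,2)\bigr).
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{T:Basis} provides a basis of $\cZ_w$, and Sections~\ref{S:Power} and~\ref{S:Generators} give an algorithm that expands any MZV in this basis. The basis elements are nested sums which are linear combinations of MZV's. We do not obtain a closed description of a basis made of single MZV's. Nor do we treat the other three rings of~\cite{LRT21}.
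\end{remark}

\subsection{Strategy of proofs}
Let $\cE$ be the elliptic curve with affine coordinate ring $A$. The proof of Theorem~\ref{T:Main} has three parts.
\begin{itemize}
\item[(I)] We replace MZV's by nested sums of powers of $S_d(1)$. We then express $S_d(1)$, $S_{<d}(1)$ and $S_{<d}(1,2)$ through one orbit of a purely inseparable self-map $\phi$ of $\cE$.
\item[(II)] We find all the summands that telescope. They are cut out of a Riemann--Roch space by two linear conditions. Summation by parts then shows that $\bigoplus_w\cZ_w$ is spanned by powers of $\zeta_A(1)$ times nested sums in the remaining summands.
\item[(III)] We prove that these generators are linearly independent. By the criterion of Anderson, Brownawell and Papanikolas~\cite{ABP04}, a relation would give a solution of a Frobenius difference equation. An automorphism of $\cE\times\cE$ turns that solution into a telescoping identity excluded by (II).
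\end{itemize}

Several ingredients are due to others. In genus zero, the first step of (I) is the passage to Carlitz multiple polylogarithms in~\cite{CCM23, IKLNP24}; for truncated sums, see~\cite{IKN26, Hu26}. Closed formulae for $S_d(1)$ on this curve go back to Thakur~\cite{T92} (see also~\cite{GP18}). Rational functions on $\cE\times\cE$ are used in~\cite{LRT21} to prove identities between power sums. We derive the formulae that we need directly. The series in (III) are modeled on those of~\cite{AT09, C14}, and the descent of solutions from $\ok$ to $k$ by comparing coefficients is as in~\cite{CCM23}.

\subsection{Organization of the paper}
Section~\ref{S:Power} carries out (I), and Section~\ref{S:Generators} carries out (II). In Section~\ref{S:FDE}, we deform the generators into functions on $\cE$ and show that these functions are linearly independent. In Section~\ref{S:LI}, we pass to their values and prove Theorems~\ref{T:Main} and~\ref{T:Relations}.

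\section{Power sums}\label{S:Power}

\subsection{Sequences}
All sequences are indexed by $d\geq0$. For a sequence $f$, we let $\Sigma f$ be the sequence $d\mapsto\sum_{0\leq i<d}f_i$. We write
\[
u_d:=S_d(1),\qquad \alpha_d:=S_{<d}(1),\qquad \beta_d:=S_{<d}(1,2),\qquad \lambda:=\theta^2+\theta.
\]
Thus $u_0=1$, $u_1=0$, $u_2=1/\lambda$, and
\begin{equation}\label{E:rec}
\alpha_{d+1}=\alpha_d+u_d,\qquad \beta_{d+1}=\beta_d+u_d\alpha_d^2 .
\end{equation}

Consider the additive polynomial
\[
e_d(z):=z\prod_{0\leq\deg a<d}(1+z/a)=\sum_{i\geq0}e_{d,i}z^{2^i}.
\]
For $d\neq1$, choose $t_d\in A$ of degree $d$. Logarithmic differentiation gives $\sum_{\deg a=d}(z+a)^{-1}=e_d(z+t_d)^{-1}$. Setting $z=0$, we find
\begin{equation}\label{E:uprod}
u_d=\frac1{e_d(t_d)}=\frac{\prod_{0\leq\deg a<d}a}{\prod_{\deg a=d}a}\qquad(d\neq1).
\end{equation}
It follows that
\begin{equation}\label{E:gen}
\sum_{s\geq1}S_d(s)z^{s-1}=\frac{u_d}{1+u_de_d(z)},\qquad e_{d+1}=e_d+u_de_d^2 ,
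\end{equation}
where the second identity is obtained by comparing roots. Both identities hold trivially for $d=1$.

\begin{lemma}\label{L:N}
We have $\cS_w\cS_{w'}\subset\cS_{w+w'}$, and $\cS_w=\sum_{s=1}^w\Sigma(u^s\cS_{w-s})$ for $w\geq1$.
\end{lemma}

\begin{proof}
Define $\cN_0:=k$ and $\cN_w:=\sum_{s=1}^w\Sigma(u^s\cN_{w-s})$. The identity
\[
\Sigma f\cdot\Sigma g=\Sigma(f\,\Sigma g+g\,\Sigma f+fg)
\]
and induction show that $\cN_w\cN_{w'}\subset\cN_{w+w'}$. By~\eqref{E:gen}, we have $e_{d+1,i}=e_{d,i}+u_de_{d,i-1}^2$ for $i\geq1$, so $(e_{d,i})_d\in\cN_{2^i-1}$. Expanding the first identity of~\eqref{E:gen} now gives
\[
(S_d(s))_d\in u^s+\sum_{1\leq j<s}u^j\cN_{s-j}.
\]
By this triangularity, $\sum_{s}(S_d(s))_d\,\cN_{w-s}=\sum_su^s\cN_{w-s}$. Induction on $w$ yields $\cS_w=\cN_w$.
\end{proof}

\subsection{The map $\phi$}
Let $\cE$ be the elliptic curve $y^2+y=x^3+x+1$ over $\FF_2$, with origin $O$, and let $\Xi:=(\theta,\eta)\in\cE(k)$. We have $\cE(\FF_2)=\{O\}$. Hence $A$ is a principal ideal domain, and the Frobenius endomorphism satisfies $\Fr^2-2\Fr+2=0$. Put
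\[
\iota:=\Fr-1,\qquad W:=\iota\,\Xi,\qquad Q:=\Xi-W,\qquad C:=(\sqrt\theta,\sqrt\eta).
\]
Then $\iota^2=-1$ and $\Fr(-W)=Q$.

Over $k$, we use the coordinates
\[
X:=x+\theta+1,\qquad Y:=y+\eta+(\theta+1)(x+\theta).
\]
In these coordinates, the equation of $\cE$ takes the two equivalent forms
\begin{equation}\label{E:curve}
\begin{aligned}
Y^2+Y&=X(X+1)(X+\lambda+1),\\
(Y+\lambda)(Y+\lambda+1)&=(X+\lambda)(X^2+\lambda+1).
\end{aligned}
\end{equation}
By substitution, the $(X,Y)$-coordinates of $\Xi$, $-\Fr\Xi$ and $C$ are $(1,0)$, $(\lambda+1,0)$ and $(\sqrt{\lambda+1},\lambda+1)$. Intersecting $\cE$ with the lines $Y=0$ and $Y=X+1$, we then find
\[
W=(0,0),\qquad -W=(0,1),\qquad Q=(\lambda,\lambda).
\]
Note that $\sqrt{\lambda+1}\notin k$, because $d\lambda=d\theta\neq0$. We define
\[
r:=\frac{Y+X+1}{X+\lambda},\qquad\text{so that}\qquad 1+r=\frac{Y+\lambda+1}{X+\lambda}.
\]
From~\eqref{E:curve}, we read off the following divisors over $\ok$:
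\begin{equation}\label{E:div}
\begin{aligned}
\dv X&=(W)+(-W)-2(O),\\
\dv r&=(\Xi)+(-W)-(O)-(Q),\\
\dv(1+r)&=2(C)-(O)-(Q).
\end{aligned}
\end{equation}
The definition of $r$ and the second form of~\eqref{E:curve} give
\begin{equation}\label{E:XX}
(1+r)X=Y+1+\lambda r,\qquad X^2=Y+1+r(Y+\lambda).
\end{equation}

Let $\phi$ be the $k$-morphism $P\mapsto\Fr P-\Xi$ of $\cE$. It is purely inseparable of degree $2$, and
\[
\phi(C)=O,\quad \phi(O)=-\Xi,\quad \phi(Q)=\Xi,\quad \phi(\Xi)=W,\quad \phi(-W)=-W.
\]

\begin{lemma}\label{L:phi}
We have
\[
X\circ\phi=\frac{r^2}{(1+r)^2},\qquad Y\circ\phi=\frac{Y+\lambda r}{(1+r)^3}.
\]
\end{lemma}

\begin{proof}
Both sides of the first identity have divisor $2(\Xi)+2(-W)-4(C)$, and both take the value $1$ at $O$.

Next, square the first identity of~\eqref{E:XX} and substitute the second. This gives
\[
Y^2+Y+(Y+\lambda)(r+r^3)+(Y+\lambda^2+1)r^2=0,
\]
which can be rewritten as
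\[
(Y+\lambda r)^2+(Y+\lambda r)(1+r)^3=r^2(\lambda r^2+\lambda+1).
\]
This says that the two right-hand sides in the lemma satisfy~\eqref{E:curve}. So the second identity holds up to adding $0$ or $1$. Both of its sides equal $1$ at $-W$.
\end{proof}

\subsection{A closed formula}
For $d\geq0$, put $P_d:=\Fr^d\Xi-W$. Then $P_0=Q$, $P_1=\Xi$, $P_2=W$ and $\phi(P_d)=P_{d+1}$. The points $P_d$ are $k$-rational, pairwise distinct, and different from $-W$. They also differ from $O$, since $\theta^{2^d}\neq\theta+1$. As $d\to\infty$, they converge to $-W$ in $\cE(k_\infty)$.

\begin{proposition}\label{P:closed}
For every $d\geq1$, we have $\alpha_d\neq0$ and
\[
u_{d-1}^2=X(P_d)\,\alpha_d^2,\qquad \lambda\beta_d=Y(P_d)\,\alpha_d^3,\qquad u_d=r(P_d)\,\alpha_d .
\]
\end{proposition}

\begin{proof}
We have $|\alpha_d-1|<1$, so $\alpha_d\neq0$. For $d=1,2$, the identities are immediate. If all three hold for $d$, then the first two hold for $d+1$, by~\eqref{E:rec} and Lemma~\ref{L:phi}. It is therefore enough to show that
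\begin{equation}\label{E:ratio}
(u_d/u_{d-1})^2=(r^2/X)(P_d)\qquad(d\geq3).
\end{equation}
As $A^\times=\{1\}$, we may do so by comparing valuations at each prime $\fp$ of $A$. For $n\geq1$, let $\epsilon(n)$ be $1$ if $\deg\fp$ divides $n$, and $0$ otherwise.

Put $c_n:=\#\{a\mid 0\leq\deg a<n\}-\#\{a\mid\deg a=n\}$. Then $c_n=0$ for $n<0$, $c_1=1$, and $c_n=-1$ for all other $n$. Since $\fp$ is principal, \eqref{E:uprod} gives $\ord_\fp u_d=\sum_{j\geq1}c_{d-j\deg\fp}$ for $d\geq2$. Hence
\[
\ord_\fp(u_d/u_{d-1})=-\epsilon(d)+2\epsilon(d-1)-2\epsilon(d-2).
\]

On the other hand, \eqref{E:div} gives
\[
\dv(r^2/X)=-2(P_0)+2(P_1)-(P_2)+(-W).
\]
The functions $X$, $X+\lambda$ and $Y+X+1$ lie in $A[x,y]$ and are non-zero modulo every prime of $A$. So the divisor of $r^2/X$ on $\Spec A\times\cE$ has no vertical component. We may thus compute $\ord_\fp(r^2/X)(P_d)$ by intersecting the section $P_d$ with the four sections above.

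For $j=0,1,2$, we have $P_d-P_j=\Fr^j(\Fr^{d-j}-1)\,\Xi$. The intersection number of $P_d$ and $P_j$ over $\fp$ is therefore the multiplicity of $\fp$ in the pull-back of $(O)$ by $\Fr^j(\Fr^{d-j}-1)$, which is $2^j\epsilon(d-j)$. The sections $P_d$ and $-W$ are disjoint, since $P_d+W=\Fr^d\Xi$. So the right-hand side of~\eqref{E:ratio} has valuation $-2\epsilon(d)+4\epsilon(d-1)-4\epsilon(d-2)$, as required.
\end{proof}

\section{Generators}\label{S:Generators}

\subsection{Spaces of summands}
For $s\geq0$, we consider the following $k$-subspaces of $k(x,y)$:
\begin{align*}
\cP_s&:=\{g\mid \dv g\geq-s(O)\},\\
\cM_s&:=\{g\mid\dv g\geq-s(O)-s(Q)\},\\
\cB_s&:=\Span_k\{r^iY^j\mid i,j\geq0,\ i+3j\leq s\},\\
\cT_s&:=\{g\in\cP_s\mid g(C)\in k\ \text{and}\ g(\Xi)=g(W)\}.
\end{align*}
Each of the four families is multiplicative: for instance, $\cT_s\cT_{s'}\subset\cT_{s+s'}$.

\begin{lemma}\label{L:dims}
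The following statements hold.
\begin{enumerate}
\item We have $\cB_s=\{g\in\cM_s\mid g(C)\in k\}$. In particular, $\cT_s\subset\cB_s$. The dimension of $\cB_s$ is $1,2$ for $s=0,1$, and $2s-1$ for $s\geq2$.
\item For $s\geq1$, we have $r\cB_{s-1}=\{g\in\cB_s\mid g(\Xi)=g(-W)=0\}$.
\item The dimension of $\cT_s$ is $1,1,1,2$ for $s=0,1,2,3$, and $s-2$ for $s\geq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inclusion $\subset$ holds because $r(C)=1$ and $Y(C)=\lambda+1$. The functions $r$ and $Y$ have degrees $2$ and $3$, so $Y\notin k(r)$. Hence the elements $r^i$ $(i\leq s)$ and $r^iY$ $(i\leq s-3)$ are linearly independent, and $\dim\cB_s$ is at least the stated number. By Riemann--Roch, $\dim\cM_s=2s$ for $s\geq1$. For $s\geq2$, the function $X\in\cM_s$ has $X(C)\notin k$. So the right-hand side has dimension at most the stated number.

(2) If $g\in\cB_s$ vanishes at $\Xi$ and $-W$, then $g/r\in\cM_{s-1}$ and $(g/r)(C)=g(C)$. Now apply (1). The other inclusion is clear.

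(3) The monomials $X^iY^j$ with $j\leq1$ and $2i+3j\leq s$ form a basis of $\cP_s$. Since $[k(C):k]=2$, each of the two conditions defining $\cT_s$ is a single linear equation. The functions $1$ and $Y$ satisfy both. The function $X$ violates the first, while $X^2$ satisfies the first and violates the second.
\end{proof}

To $g\in\cM_s$ we attach the sequence $[g]_s$ given by
\[
[g]_s(0):=(g/r^s)(Q),\qquad [g]_s(d):=g(P_d)\,\alpha_d^s\quad(d\geq1).
\]
Then $[gg']_{s+s'}=[g]_s[g']_{s'}$. With the convention $u_{-1}:=0$, Proposition~\ref{P:closed} says that
\begin{equation}\label{E:dict}
[1]_1=\alpha,\qquad[r]_1=u,\qquad[Y]_3=\lambda\beta,\qquad [X]_2(d)=u_{d-1}^2 .
\end{equation}
Since $P_d\to-W$, we also have
\begin{equation}\label{E:lim}
\lim_{d\to\infty}[g]_s(d)=g(-W)\,\zeta_A(1)^s .
\end{equation}

\subsection{Telescoping}
For $s\geq1$ and $g\in k(x,y)$, we put
\[
\sigma_sg:=(1+r)^s\cdot(g\circ\phi),\qquad \delta_sg:=\sigma_sg+g .
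\]
By Lemma~\ref{L:phi},
\begin{equation}\label{E:sigma}
\sigma_s(X^iY^j)=r^{2i}(Y+\lambda r)^j(1+r)^{s-2i-3j},
\end{equation}
so $\sigma_s\cP_s\subset\cB_s$. For $g\in\cP_s$, we have $[g]_s(0)=0$ and
\begin{equation}\label{E:shift}
[\sigma_sg]_s(d)=[g]_s(d+1)\qquad(d\geq0).
\end{equation}
Indeed, for $d\geq1$ this follows from $\alpha_{d+1}=(1+r(P_d))\alpha_d$, and for $d=0$ both sides equal $g(\Xi)$. In particular, $\Sigma[\delta_sg]_s=[g]_s$.

\begin{proposition}\label{P:tele}
Let $s\geq1$ and $g\in k(x,y)$. Then $\delta_sg\in r\cB_{s-1}$ if and only if $g\in\cT_s$. The map $\delta_s$ is injective.
\end{proposition}

\begin{proof}
We first show that $\delta_sg\in\cM_s$ forces $g\in\cP_s$. Suppose not, and let $-m<0$ be the least coefficient of $\dv g+s(O)$. By~\eqref{E:div},
\[
\dv(\sigma_sg)+s(O)+s(Q)=\phi^*\bigl(\dv g+s(O)\bigr).
\]
As $\phi$ has ramification index $2$ everywhere, this divisor has a coefficient equal to $-2m$. But $\sigma_sg=g+\delta_sg$ shows that all of its coefficients are at least $-m$. This is a contradiction.

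Now let $g\in\cP_s$. Since $\sigma_sg\in\cB_s$, Lemma~\ref{L:dims}~(1) shows that $\delta_sg\in\cB_s$ if and only if $g(C)\in k$. Moreover, $r$ vanishes at $-W$ and $\Xi$, so
\[
(\delta_sg)(-W)=0,\qquad (\delta_sg)(\Xi)=g(W)+g(\Xi).
\]
The first assertion follows from Lemma~\ref{L:dims}~(2).

Finally, if $\delta_sg=0$, then $g\in\cP_s$ and $[g]_s=0$. Thus $g$ vanishes at all $P_d$ with $d\geq1$, and so $g=0$.
\end{proof}

\subsection{Generating sets}

\begin{definition}
For each $s\geq1$, we fix a set $\cV_s$ of monomials $r^iY^j$, with $i\geq1$ and $i+3j\leq s$, whose classes form a basis of $r\cB_{s-1}/\delta_s\cT_s$. A \emph{letter} is an element $v$ of the disjoint union of the sets $\cV_s$. For $v\in\cV_s$, we write $\wt(v):=s$ and $[v]:=[v]_s$.

For a word $\bv=(v_1,\ldots,v_n)$ in these letters, we put $\wt(\bv):=\sum_i\wt(v_i)$ and
\[
I(\bv)(d):=\sum_{d>d_1>\cdots>d_n\geq0}[v_1](d_1)\cdots[v_n](d_n),\qquad Z(\bv):=\lim_{d\to\infty}I(\bv)(d).
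\]
For the empty word, $I(\emptyset):=1$ and $Z(\emptyset):=1$.
\end{definition}

The limits exist because $[v](d)\to0$ by~\eqref{E:lim}. By Lemma~\ref{L:dims} and Proposition~\ref{P:tele},
\begin{equation}\label{E:count}
|\cV_1|=0,\qquad|\cV_2|=|\cV_3|=1,\qquad|\cV_s|=s-1\quad(s\geq4).
\end{equation}

\begin{theorem}\label{T:Gen}
For every $w\geq0$, we have
\[
\cS_w=\sum_{s+\wt(\bv)=w}[\cT_s]_s\,I(\bv).
\]
Consequently, $\cZ_w$ is spanned by the values $\zeta_A(1)^sZ(\bv)$ with $s\geq0$ and $s+\wt(\bv)=w$.
\end{theorem}

\begin{proof}
Denote the right-hand side by $\cS'_w$. Let $g\in\cT_s$ with $s\geq1$, and let $\bv=(v_1,\ldots,v_n)$. By~\eqref{E:shift}, summation by parts gives
\begin{equation}\label{E:parts}
[g]_sI(\bv)=\Sigma\bigl([\delta_sg]_sI(\bv)\bigr)+\Sigma\bigl([v_1\sigma_sg]_{s'}I(v_2,\ldots,v_n)\bigr),
\end{equation}
where $s':=s+\wt(v_1)$. The last term is absent when $n=0$. Note that $\delta_sg\in r\cB_{s-1}$ and $v_1\sigma_sg\in r\cB_{s'-1}$.

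For $b\in r\cB_{s-1}$, \eqref{E:dict} shows that $[b]_s\in\sum_{i\geq1}u^i\cS_{s-i}$. By Lemma~\ref{L:N}, the map $F\mapsto\Sigma([b]_sF)$ therefore sends $\cS_{w-s}$ into $\cS_w$. It follows that $I(\bv)\in\cS_{\wt(\bv)}$, and then~\eqref{E:parts} gives $\cS'_w\subset\cS_w$.

We prove the reverse inclusion by induction on $w$, the case $w=0$ being trivial. By Lemma~\ref{L:N}, the induction hypothesis and the inclusions $\cT_j\subset\cB_j$, the space $\cS_w$ is spanned by sequences
\[
\Sigma\bigl([b]_sI(\bv)\bigr),\qquad b\in r\cB_{s-1},\quad s+\wt(\bv)=w .
\]
Write $b=\sum_{v\in\cV_s}a_vv+\delta_sg$ with $a_v\in k$ and $g\in\cT_s$. By~\eqref{E:parts}, the sequence above equals
\[
\sum_{v\in\cV_s}a_vI(v,\bv)+[g]_sI(\bv),
\]
plus, when $\bv\neq\emptyset$, a sequence of the same shape attached to a shorter word. Induction on the length of $\bv$ shows that it lies in $\cS'_w$.

The last assertion follows from~\eqref{E:lim}, since $1\in\cT_s$ for every $s$.
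\end{proof}

\section{Frobenius difference equations}\label{S:FDE}

\subsection{The ABP criterion}
Let $\TT$ be the ring of power series in $x$ over $\CC_\infty$ that converge for $|x|\leq1$. We work in the ring $\Frac(\TT)[y]$, where $y^2+y=x^3+x+1$. It contains the field $\KK:=\ok(x,y)$. For $n\in\ZZ$, the twist $f\mapsto f^{(n)}$ is the automorphism that raises coefficients to the power $2^n$ and fixes $x$ and $y$. The fixed field of $f\mapsto f^{(1)}$ in $\KK$ is $\FF_2(x,y)$.

The only transcendence result that we use is the following.

\begin{theorem}[{\cite[Thm.~3.1.1 and Prop.~3.1.3]{ABP04}}]\label{T:ABP}
Let $\Phi\in\Mat_\ell(\ok[x])$ have determinant $c(x-\theta)^m$ with $c\neq0$ and $m\geq0$. Let $\psi\in\TT^\ell$ be a column vector with $\psi^{(-1)}=\Phi\psi$. Then the entries of $\psi$ are entire. If a row vector $\rho\in\ok^{\,\ell}$ satisfies $\rho\,\psi(\theta)=0$, then there is a row vector $R\in\ok[x]^\ell$ with $R\psi=0$ and $R(\theta)=\rho$.
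\end{theorem}

\subsection{An automorphism of $\cE\times\cE$}
We view $k(x,y)$ as the function field of the surface $\cE\times\cE$ over $\FF_2$. A point of this surface is written $(U,P)$, where $U$ has coordinates $(\theta,\eta)$ and $P$ has coordinates $(x,y)$. In this notation,
\[
g^{(1)}(U,P)=g(\Fr U,P),\qquad (g\circ\phi)(U,P)=g(U,\Fr P-U).
\]
We define an automorphism $g\mapsto g^\sharp$ of the field $k(x,y)$ by
\[
g^\sharp(U,P):=g(P,\,U-\iota P).
\]
It maps $k$ onto $\FF_2(x,y)$. Since $1+\Fr\iota=\iota$, we have $(g\circ\phi)^\sharp=(g^\sharp)^{(1)}$.

\begin{lemma}\label{L:sharp}
The following statements hold.
\begin{enumerate}
\item We have $(1+r)^\sharp=1/r$. Hence $(\sigma_sg)^\sharp=r^{-s}(g^\sharp)^{(1)}$ for all $g\in k(x,y)$.
\item As a function on $\cE$ over $\ok$, $Y^\sharp$ has a triple pole at $-W$ and no other pole outside $O$.
\item For every $d\geq0$, we have $r^{(d)}(\Xi)=\alpha_d/\alpha_{d+1}$.
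\end{enumerate}
\end{lemma}

\begin{proof}
(1) As in the proof of Proposition~\ref{P:closed}, the divisor of $1+r$ on $\{U\neq O\}$ has no vertical component. By~\eqref{E:div}, it is
\[
\{\Fr P=U\}-\{P=O\}-\{P=U-\iota U\}.
\]
Pulling back, we see that the divisor of $(1+r)^\sharp$ on $\{P\neq O\}$ is
\[
\{\iota P=\Fr U\}-\{\iota P=U\}-\{P=U\}.
\]
On the generic fiber $U=\Xi$, this is $(Q)-(-W)-(\Xi)$. Thus $(1+r)^\sharp=c/r$ for some $c\in k^\times$. Since $r$ vanishes along $\{P=U\}$, the function $r^\sharp$ vanishes along $\{\Fr P=U\}$, that is, at $C$. As $r(C)=1$, we get $c=1$.

(2) The polar divisor of $Y$ on $\{U\neq O\}$ is $3\{P=O\}$, and we pull it back in the same way.

(3) For $d=0$, both sides vanish. For $d\geq1$, we evaluate $r\cdot(1+r)^\sharp=1$ at the point $(\Fr^d\Xi,\Xi)$. Both factors are regular there, and we obtain $r^{(d)}(\Xi)\,(1+r(P_d))=1$. Now apply Proposition~\ref{P:closed}.
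\end{proof}

\subsection{Deformation series}
Let $\TT_\theta\subset\TT[y]$ consist of the elements $f_0+yf_1$ for which $f_0$ and $f_1$ converge on $|x|\leq|\theta|$. It is a Banach algebra for the norm $\max(\|f_0\|,|\eta|\,\|f_1\|)$, where $\|f_i\|$ is the supremum on that disc. It is stable under $f\mapsto f^{(1)}$, and evaluation at $\Xi$ is continuous on it. The formula
\[
1+r=\frac{y+\eta+(\theta+1)x+1}{x+\theta^2+1}
\]
shows that $r\in\TT_\theta$, and that $\|1+r^{(i)}\|\leq|\theta|^{-2^{i-1}}$ for $i\geq1$. So
\[
\Omega:=\prod_{i\geq1}r^{(i)}
\]
is a unit of $\TT_\theta$, and it satisfies $\Omega^{(-1)}=r\Omega$.

For $s\geq0$, let $J_s\subset\KK$ consist of the functions that are regular outside $\{O,Q\}$ and have a pole of order at most $s$ at $Q$. This is a free $\ok[x]$-module of rank two. We have $J_sJ_{s'}\subset J_{s+s'}$. We also have $J_s\subset\TT_\theta$, because $(x+\theta^2+1)^sJ_s\subset\ok[x,y]$. From $\Fr(-W)=Q$ and~\eqref{E:div}, we obtain
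\begin{equation}\label{E:J}
r^sJ_s^{(-1)}=\{h\in J_s\mid\ord_\Xi h\geq s\}.
\end{equation}

We now set
\[
\ba:=r\Omega,\qquad \bu:=r^\sharp\ba=(1+r)\Omega,\qquad \bb:=Y^\sharp\ba^3 .
\]
By Lemma~\ref{L:sharp}, we have $\ba,\bu\in J_1\Omega$ and $\bb\in J_3\Omega^3$, and $\bb(\Xi)=0$. Applying $\sharp$ to $\sigma_1(1)=1+r$ and to $\sigma_3Y=Y+\lambda r$ gives
\begin{equation}\label{E:rec2}
\ba^{(1)}=\ba+\bu,\qquad \bb^{(1)}=\bb+(x^2+x)\,\bu\,\ba^2 .
\end{equation}
Put $\pi:=\zeta_A(1)$, which is non-zero since $|\pi-1|<1$. We have $\ba^{(d)}=\prod_{i\geq d}r^{(i)}$. Using Lemma~\ref{L:sharp}~(3), and then comparing~\eqref{E:rec2} with~\eqref{E:rec}, we find that for all $d\geq0$,
\begin{equation}\label{E:values}
\ba^{(d)}(\Xi)=\frac{\alpha_d}{\pi},\qquad \bu^{(d)}(\Xi)=\frac{u_d}{\pi},\qquad \bb^{(d)}(\Xi)=\frac{\lambda\beta_d}{\pi^3}.
\end{equation}
In particular, $\Omega(\Xi)=1/\pi$. In $\TT_\theta$, we have $\bu^{(d)}\to0$ as $d\to\infty$, and so $\ba^{(d)}$ and $\bb^{(d)}$ remain bounded by~\eqref{E:rec2}.

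For a letter $v=r^iY^j$ of weight $s$, we put
\[
F_v:=v^\sharp\ba^s=\bu^i\,\bb^j\,\ba^{s-i-3j}\in J_s\Omega^s .
\]
Since $i\geq1$, we have $F_v^{(d)}\to0$. Therefore, for each word $\bv=(v_1,\ldots,v_n)$, the series
\[
\cL(\bv):=\sum_{d_1>\cdots>d_n\geq0}F_{v_1}^{(d_1)}\cdots F_{v_n}^{(d_n)}
\]
converges in $\TT_\theta$, with $\cL(\emptyset):=1$. By~\eqref{E:dict} and~\eqref{E:values},
\begin{equation}\label{E:Lvalue}
\cL(\bv)(\Xi)=\pi^{-\wt(\bv)}Z(\bv).
\end{equation}
For $n\geq1$, put $\bv_+:=(v_1,\ldots,v_{n-1})$. Shifting the summation indices gives
\begin{equation}\label{E:Ltwist}
\cL(\bv)^{(-1)}=\cL(\bv)+F_{v_n}^{(-1)}\cL(\bv_+).
\end{equation}

We call a set $\cI$ of pairs $(s,\bv)$ \emph{closed} if $(s,\bv)\in\cI$ and $\bv\neq\emptyset$ imply $(s+\wt(v_n),\bv_+)\in\cI$. Every finite set of pairs lies in a finite closed set. We always order such a set totally, in such a way that pairs with shorter words come first.

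\subsection{Independence of the series}

\begin{proposition}\label{P:func}
The functions $\ba^s\cL(\bv)$, where $s\in\ZZ$ and $\bv$ runs over all words, are linearly independent over $\KK$. The same holds for the functions $\Omega^s\cL(\bv)$.
\end{proposition}

\begin{proof}
The two assertions are equivalent, because $\ba=r\Omega$. Suppose that $c=(c_{s,\bv})$ is a non-zero relation, so that $\sum c_{s,\bv}\ba^s\cL(\bv)=0$. We twist it, using~\eqref{E:Ltwist} and $\ba^{(-1)}=r^{(-1)}\ba$. This produces the relation $c'$ given by
\[
c'_{s,\bv}=\Bigl(r^s\Bigl(c_{s,\bv}+\sum_{v}c_{s-\wt(v),(\bv,v)}\,v^\sharp\Bigr)\Bigr)^{(-1)}.
\]

Fix a finite closed set that supports a non-zero relation. Among the non-zero relations supported on it, choose $c$ so that its last non-zero coefficient occurs as early as possible. After dividing by that coefficient and by a power of $\ba$, which translates the closed set, we may assume that this coefficient is $1$ and occurs at a pair with $s=0$. Then $c'-c$ is a relation that ends earlier, so $c'=c$. In other words,
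\begin{equation}\label{E:system}
c_{s,\bv}^{(1)}=r^s\Bigl(c_{s,\bv}+\sum_{v}c_{s-\wt(v),(\bv,v)}\,v^\sharp\Bigr)\qquad\text{for all }(s,\bv).
\end{equation}

Let $n$ be the greatest length of a word occurring in $c$. For words of length $n$, \eqref{E:system} reads $c_{s,\bv}^{(1)}=r^sc_{s,\bv}$. Twisting preserves the order at $O$, and $r$ has a pole there. Hence $c_{s,\bv}=0$ for $s\neq0$, and $c_{0,\bv}\in\FF_2(x,y)=k^\sharp$. If $n=0$, the relation reads $1=0$, which is absurd. So $n\geq1$.

Choose a word $\bv$ of length $n-1$ and an integer $s\geq1$ such that $c_{0,(\bv,v)}\neq0$ for some $v\in\cV_s$. Then $h:=c_{s,\bv}$ satisfies
\begin{equation}\label{E:h}
h=b^\sharp+r^{-s}h^{(1)},
\end{equation}
where $b$ is a non-trivial $k$-linear combination of the elements of $\cV_s$.

We claim that $h\in k(x,y)$. Expand~\eqref{E:h} in the uniformizer $z=x/y$ at $O$. The function $r^{-s}$ vanishes at $O$. So each coefficient of $h$ is a polynomial over $k$ in the preceding coefficients, and $h\in k(\!(z)\!)$. Since $\ok$ and $k(\!(z)\!)$ are linearly disjoint over $k$, the claim follows.

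We can thus write $h=g^\sharp$ with $g\in k(x,y)$. By Lemma~\ref{L:sharp}~(1), equation~\eqref{E:h} says that $\delta_sg=b$. Proposition~\ref{P:tele} now gives $b\in\delta_s\cT_s$, contrary to the choice of $\cV_s$.
\end{proof}

\section{Linear independence}\label{S:LI}

\subsection{The key lemma}
Theorem~\ref{T:ABP} concerns functions of $x$ alone. So we must also take into account the conjugates of our series under the involution $f\mapsto\overline f$ that fixes $\TT$ and sends $y$ to $y+1$. This involution commutes with twisting.

\begin{lemma}\label{L:conj}
Let $\cI$ be a finite closed set of pairs $(s,\bv)$ with $s\geq1$. Let $N$ be the $\KK$-span of the functions $\Omega^s\cL(\bv)$ with $(s,\bv)\in\cI$. Then $N\cap\overline N=0$.
\end{lemma}

\begin{proof}
The spaces $N$ and $\overline N$ are finite-dimensional difference modules over $\KK$ for the twist $f\mapsto f^{(-1)}$. By~\eqref{E:Ltwist}, their composition factors have rank one, with multipliers $r^s$ and $\overline r^{\,s'}$ respectively, where $s,s'\geq1$. If $N\cap\overline N\neq0$, the two modules have a composition factor in common. Then
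\[
r^s/\overline r^{\,s'}=h^{(-1)}/h
\]
for some $s,s'\geq1$ and some $h\in\KK^\times$.

We add up the orders of both sides at the distinct points $\Fr^m\Xi$, $m\in\ZZ$. For the right-hand side, the sum is $0$. For $r$, it is $1$ by~\eqref{E:div}, because $-W$ and $Q$ lie in the same Frobenius orbit. For $\overline r$, it is $0$: the points $W$ and $-Q$ lie in the same orbit, and $-\Xi$ is not in the orbit of $\Xi$. Hence $s=0$, which is a contradiction.
\end{proof}

\subsection{A basis}

\begin{theorem}\label{T:Basis}
The values $\zeta_A(1)^sZ(\bv)$, where $s\in\ZZ$ and $\bv$ runs over all words, are linearly independent over $\ok$. Those with $s\geq0$ and $s+\wt(\bv)=w$ form a $k$-basis of $\cZ_w$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:Gen}, only the first assertion needs proof. After division by a large power of $\pi$, any linear relation takes the form
\begin{equation}\label{E:numrel}
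\sum_{(s,\bv)\in\cI}a_{s,\bv}\,\pi^{-s-\wt(\bv)}Z(\bv)=0,\qquad a_{s,\bv}\in\ok,
\end{equation}
where $\cI$ is as in Lemma~\ref{L:conj}.

Since $Q\neq-Q$, we have $J_s\cap\ok(x)=\ok[x]$. So $J_s$ has a $\ok[x]$-basis of the form $\{1,h_s\}$. Let $\Psi$ be the column vector with entries
\[
\Omega^s\cL(\bv),\quad h_s\Omega^s\cL(\bv)\qquad((s,\bv)\in\cI).
\]
By~\eqref{E:J}, the twist $f\mapsto f^{(-1)}$ maps $J_s\Omega^s$ into itself. Recall also that $F_v\in J_{\wt(v)}\Omega^{\wt(v)}$. Hence~\eqref{E:Ltwist} shows that
\[
\Psi^{(-1)}=\Phi\Psi
\]
for a block triangular matrix $\Phi$ over $\ok[x]$. The diagonal block at $(s,\bv)$ expresses a basis of $r^sJ_s^{(-1)}$ in terms of a basis of $J_s$. By~\eqref{E:J}, its determinant is a non-zero constant times $(x-\theta)^s$.

Write $\Psi=\psi_0+y\psi_1$, where $\psi_0$ and $\psi_1$ have entries in $\TT$. Then $\psi_i^{(-1)}=\Phi\psi_i$ for $i=0,1$. Let $\rho$ be the row vector whose two entries at $(s,\bv)$ are $a_{s,\bv}$ and $0$. By~\eqref{E:Lvalue}, the relation~\eqref{E:numrel} says that
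\[
\rho\,\psi_0(\theta)+\eta\rho\,\psi_1(\theta)=0 .
\]
We apply Theorem~\ref{T:ABP} to $\Phi\oplus\Phi$. It provides row vectors $G_0,G_1$ over $\ok[x]$ such that
\[
G_0\psi_0+G_1\psi_1=0,\qquad G_0(\theta)=\rho,\qquad G_1(\theta)=\eta\rho .
\]
Substituting $\psi_1=\Psi+\overline\Psi$ and $\psi_0=(y+1)\Psi+y\overline\Psi$, we obtain
\[
G\Psi=\overline G\,\overline\Psi,\qquad\text{where}\quad G:=(y+1)G_0+G_1 .
\]
By Lemma~\ref{L:conj}, $G\Psi=0$. Note that $G(\Xi)=\rho$.

Let $g$ and $g'$ be the two entries of $G$ at $(s,\bv)$. Proposition~\ref{P:func} gives $g+g'h_s=0$. The function $h_s$ is regular at $\Xi$, while $g(\Xi)=a_{s,\bv}$ and $g'(\Xi)=0$. Hence $a_{s,\bv}=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Main}}
By~\eqref{E:count}, the generating series of the letters is
\[
V(T):=\sum_{s\geq1}|\cV_s|\,T^s=\frac{T^2}{(1-T)^2}-T^3 .
\]
Theorem~\ref{T:Basis} therefore gives
\[
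\sum_{w\geq0}(\dim_k\cZ_w)\,T^w=\frac1{1-T}\cdot\frac1{1-V(T)}=\frac{1-T}{1-2T+T^3-2T^4+T^5}.
\]
By the same theorem, the union of the bases of all the spaces $\cZ_w$ is linearly independent over $\ok$. This proves the injectivity. \qed

\subsection{Proof of Theorem~\ref{T:Relations}}
Put
\[
\tau_3:=Y+1,\qquad \tau_5:=X(Y+\lambda+1)+(\lambda+1)X^2,\qquad \tau_7:=X^2Y .
\]
Evaluation at $C$, $\Xi$ and $W$ shows that $\tau_j\in\cT_j$. Each $\tau_j$ vanishes at $-W$ and has a pole of order exactly $j$ at $O$.

We first identify the sequences $[\tau_j]_j$. By~\eqref{E:gen}, $S_d(3)=u_d^3+u_d^2\alpha_d$. Comparing increments by means of~\eqref{E:rec}, we get
\begin{equation}\label{E:small}
S_{<d}(3)=\alpha_d^3+\beta_d,\qquad \alpha_d\beta_d=S_{<d}(1,3)+S_{<d}(2,2).
\end{equation}
Together with~\eqref{E:dict}, this gives $[\tau_3]_3=R_3$ and $[\tau_7]_7=\lambda R_7$. In particular, $R_7\in\cS_7$ by Theorem~\ref{T:Gen}.

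Next, $Y+\lambda+1=(1+r)(X+\lambda)$ implies
\[
X(Y+\lambda+1)=(1+r)(X^2+\lambda^2)+\lambda(Y+\lambda+1).
\]
Using this with~\eqref{E:XX} and~\eqref{E:sigma}, we find
\[
\tau_5=r+(\lambda+1)rY+r^2(Y+\lambda),\qquad \sigma_5\tau_5=r^2(Y+\lambda+1+r).
\]
Hence $\delta_5\tau_5=r^3+r^2+r+(\lambda+1)rY$, and so
\[
[\delta_5\tau_5]_5(d)=S_d(3)\,\alpha_d^2+u_d\alpha_d^4+(\theta^4+\theta)\,u_d\alpha_d\beta_d .
\]
We have $\alpha_d^2=S_{<d}(2)$ and $\alpha_d^4=S_{<d}(4)$. Applying $\Sigma$ and using~\eqref{E:small}, we conclude that $[\tau_5]_5=R_5$.

By~\eqref{E:lim}, the sequences $R_3$, $R_5$ and $R_7$ tend to $0$. This proves~\eqref{E:wt5} and the ``if'' part of the theorem, and it recovers~\eqref{E:wt3}.

Conversely, suppose that $F\in\cS_w$ tends to $0$. By Theorem~\ref{T:Gen}, we can write
\[
F=\sum_{s+\wt(\bv)=w}[g_\bv]_s\,I(\bv),\qquad g_\bv\in\cT_s .
\]
By~\eqref{E:lim} and Theorem~\ref{T:Basis}, we have $g_\bv(-W)=0$ for every $\bv$.

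The functions $\tau_3^i$, $\tau_3^i\tau_5$ and $\tau_3^i\tau_7$ $(i\geq0)$ have distinct pole orders at $O$. These orders are all the non-negative integers other than $1$, $2$ and $4$. By Lemma~\ref{L:dims}~(3), the functions of pole order at most $s$ in this list form a basis of $\cT_s$. All of them except the constant $1$ vanish at $-W$. Therefore
\[
g_\bv\in\tau_3\cT_{s-3}+\tau_5\cT_{s-5}+\tau_7\cT_{s-7},
\]
where $\cT_j:=0$ for $j<0$. Theorem~\ref{T:Gen} now shows that $F$ belongs to $R_3\cS_{w-3}+R_5\cS_{w-5}+R_7\cS_{w-7}$. \qed

\end{document}
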